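# Scaling Limits for the Diffusion Exit Problem with Arbitrary Drift

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the exit of a small noise diffusion from a domain whose boundary the deterministic flow crosses inward. Large deviation theory locates the exit point up to an error $o(1)$. We describe the next order of approximation, and we assume nothing about the flow inside the domain. Its equilibria may be degenerate, and its attractors may be chaotic or infinite in number.

Let $\epsilon$ be the noise amplitude. We prove that, for a typical domain, the exit law consists of a bounded number of peaks whose width is exactly of order $\epsilon$. In the plane every peak is asymptotically Gaussian. In every dimension $d\ge3$ this last statement is false.

### 1.1 Background and Motivation

The Freidlin–Wentzell theory [13] shows that the exit occurs near the minimizers of the quasipotential, provided the recurrent dynamics consists of finitely many equivalence classes. Almada Monter [1] found scaling limits for the exit near a planar saddle and in the Levinson case. The last section of [1] conjectures a representation
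$$X_\epsilon(\tau_\epsilon)=(\text{one of finitely many points})+\epsilon^\alpha\xi_\epsilon,$$
with $\xi_\epsilon$ tight and even convergent in law. It proposes to begin with attracting domains and eventually to reach general dynamical systems.

When the domain is attracted to one nondegenerate equilibrium, much is known. Matkowsky and Schuss [18] derived the exit law formally. Day [7, 8] related it rigorously to the equilibrium density, and Day and Darden [9] studied the regularity of the quasipotential. Recent sharp results on mean exit and transition times are [17, 21]. For a diffusion conditioned to exit against a flow without recurrence, Bakhtin and Święch [4] proved a Gaussian limit in regions where the action is smooth.

These arguments start from a description of the dynamics, or of the quasipotential, along the whole optimal path. For a general drift no such description is available. We replace it by a convexity argument in the parameters of the boundary and, in the plane, by a length–area inequality.

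Several tools are borrowed. Section 3 uses Nummelin's splitting [19]. Section 4 uses Fleming's logarithmic transformation [12] and extends Day's relation. Linear tilts were used to obtain nondegenerate minimizers by Khanin and Zhang [16], among others. Arnaud and Su [3] obtained convergence of second derivatives for inviscid approximations of a weak KAM solution, assuming that its Hessian is a Green bundle. Section 7 shows that a condition of this type holds automatically in our planar problem. The example in Section 8 uses alternating shears, as in [10], and an induction in the manner of Anosov and Katok [2].

### 1.2 General Setting

Let $d\ge2$, and let $X_\epsilon$ solve
$$dX_\epsilon=(b+\epsilon^2b_1)(X_\epsilon)\,dt+\epsilon\sigma(X_\epsilon)\,dW,\qquad X_\epsilon(0)=x_0\in\mathbb R^d .$$
The coefficients are smooth and bounded together with their derivatives, and $a=\sigma\sigma^*$ is uniformly positive definite. The term $b_1$ makes this class invariant under changes of coordinates. We denote the generator by $\mathcal L$ and the flow of $b$ by $S^t$. Put
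$$|u|_x^2=a(x)^{-1}u\cdot u,\qquad H(x,P)=b(x)\cdot P+\tfrac12a(x)P\cdot P .$$
The quasipotential $V(x,y)$ is the infimum of $\frac12\int|\dot\varphi-b(\varphi)|^2_\varphi\,dt$ over paths from $x$ to $y$. For a symmetric matrix $Q$ we write $Q[\xi]=Q\xi\cdot\xi$.

Let $\rho$ be smooth, with $\rho(x)\ge|x|^2$ for large $x$. Suppose that $D=\{\rho<0\}$ is connected and contains $x_0$. Our only dynamical assumption is
$$b\cdot\nabla\rho<0\quad\text{on }\{\rho=0\}.$$
The word *typical* refers to the following $(d+1)$-parameter family of domains:
$$D_\theta=\{\rho_\theta<0\},\qquad \rho_\theta(x)=\rho(x)+v\cdot x-s,\qquad\theta=(s,v).$$
We write $\tau$ for the exit time from $D_\theta$, and $n$ for the outer unit normal.

Fix small $\rho_0,\kappa>0$ such that $\rho(x_0)<-3\rho_0$ and $H(x,\kappa\nabla\rho)<0$ on the collar $\{|\rho|\le5\rho_0\}$. For all $\theta$ in a neighborhood of $0$ we have $|\rho_\theta-\rho|\le\rho_0/2$ on $\{\rho\le5\rho_0\}$, $\rho_\theta>0$ elsewhere, and
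$$H(x,\kappa\nabla\rho_\theta)\le-c\quad\text{on the collar}.\tag{1}$$
Such parameters are called *admissible*. We let $\Theta=\{|s|<\theta_0,\ |v|<\theta_0\}$, with $\theta_0$ so small that a large fixed multiple of $\Theta$ is admissible. Lebesgue measure is denoted by $|\cdot|$. Constants $c,C>0$ do not depend on $\epsilon$ or $\theta$, and $\epsilon$ is always small.

At some points we specialize to the classical case of one equivalence class.

**Condition (S).** The set $\Lambda=\bigcap_{t>0}S^t\bar D$ contains a point $o$ such that $V(o,y)=V(y,o)=0$ for all $y\in\Lambda$.

This holds, for example, when $\bar D$ is attracted to an asymptotically stable equilibrium or limit cycle, however degenerate.

### 1.3 Organization of the Text

The four theorems are stated in Section 2. Section 3 reduces the problem to finitely many occupation densities, which are estimated in Section 4. Section 5 proves localization at scale $\epsilon$. Sections 6 and 7 treat the plane, and Section 8 gives the counterexample. Section 9 lists what remains open.

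## 2. Main Results

The first theorem gives a finite description of the exit even when the flow has infinitely many attractors.

**Theorem 1.** *There is an integer $N$ with the following property. For each $\epsilon$ and $\theta\in\Theta$ there are a killed continuous time Markov chain on $\{1,\dots,N\}$ and probability measures $\mu_1,\dots,\mu_N$ on $\partial D_\theta$. Let $\zeta$ be the lifetime of the chain and $I$ its last state. Given the chain, let $Z$ have law $\mu_I$. Then there is a coupling under which, as $\epsilon\to0$ and uniformly in $\theta$,*
$$\mathbf P\{X_\epsilon(\tau)=Z\}\to1,\qquad \tau/\zeta\to1\ \text{ in probability}.$$
*Under Condition (S) one can take $N=1$. The exit time is then asymptotically exponential and independent of the exit point.*

The next two theorems describe the measures $\mu_i$.

**Theorem 2.** *For every $K\ge C$ there is a set $\Theta_{\epsilon,K}\subset\Theta$, with $|\Theta\setminus\Theta_{\epsilon,K}|\le C/K$, on which the following holds. For each $i$ there are a point $z_i=z_i(\epsilon,\theta)\in\partial D_\theta$ and a probability density $f_i$ on $\partial D_\theta$ such that*
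$$c\,(K\epsilon^2)^{-\frac{d-1}2}\,e^{-C|y-z_i|^2/\epsilon^2}\le f_i(y)\le C\epsilon^{1-d}\,e^{-c|y-z_i|^2/(K\epsilon^2)} .$$
*The total variation distance between $\mu_i$ and $f_i\,dS$ tends to zero as $\epsilon\to0$, uniformly on $\Theta_{\epsilon,K}$. The constants do not depend on $K$.*

Thus, if $\theta$ is drawn from any density on $\Theta$, then
$$X_\epsilon(\tau)=z_I+\epsilon\,\xi_\epsilon$$
with $(\xi_\epsilon)$ tight, and the exponent $1$ cannot be increased. Some domains must be excluded: for $b(x)=-x$, $b_1=0$ and $\sigma=I$, the exit from a ball centered at $x_0=0$ is uniform.

**Theorem 3.** *Let $d=2$, and let $u=(y-z_i)\cdot e_i$, where $e_i$ is a unit tangent to $\partial D_\theta$ at $z_i$.*

1. *There are numbers $\lambda_i(\epsilon,\theta)>0$ such that the total variation distance between the law of $u/\epsilon$ under $\mu_i$ and $\mathcal N(0,1/\lambda_i)$ tends to zero, in measure with respect to $\theta$.*
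2. *Assume Condition (S) and take $N=1$. For almost every $\theta$, the restriction of $V(o,\cdot)$ to $\partial D_\theta$ has a unique minimizer $z(\theta)$. It has there an expansion $V(o,z(\theta))+\frac12\lambda(\theta)u^2+o(u^2)$ in the tangential coordinate, with $\lambda(\theta)>0$. Moreover $z_1(\epsilon,\theta)\to z(\theta)$, and part 1 holds with $\lambda_1=\lambda(\theta)$.*

The restriction to the plane is necessary, even when the quasipotential is smooth.

**Theorem 4.** *For every $d\ge3$ there is a system satisfying Condition (S), with $V(o,\cdot)$ smooth near $\bar D$, such that the following holds for a set of $\theta$ of positive measure.*

*The quasipotential has a unique minimizer $z$ on $\partial D_\theta$, and it is nondegenerate. Along one sequence $\epsilon\to0$, the vector $\epsilon^{-1}(X_\epsilon(\tau)-z)$ converges to a nondegenerate Gaussian law on $T_z\partial D_\theta$. Along another it converges to a law on $T_z\partial D_\theta$ that has a density and is not Gaussian.*

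By the convergence of types theorem [5], no affine normalization of the tangential coordinates gives a full-dimensional limit in this example. So the convergence conjectured in [1] fails, if the limit is required to be nondegenerate.

## 3. Proof of Theorem 1

Let $D_+=\{\rho<4\rho_0\}$, with exit time $\tau_+$, and let $D_-=\{\rho<-3\rho_0\}$. Put $h_0=\kappa\rho_0$ and $\delta=h_0/10$. Choose a finite set $A=\{o_1,\dots,o_N\}\subset D_-$ such that
$$\min_iV(x,o_i)<\delta\quad\text{for all }x\in\bar D_+ .$$
The flow carries $\bar D_+$ into $D_-$, and $V(x,y)\le C|x-y|$, so any fine enough net will do. Under Condition (S) we take $A=\{o\}$.

Let $\nu_i$ be the uniform law on $B_i=B(o_i,\epsilon^2)$. The rescaled process $\epsilon^{-2}X_\epsilon(\epsilon^2t)$ is uniformly elliptic and has bounded drift. Hence there is $c_1>0$ such that, for $x\in B_i$,
$$k(x,\cdot):=\mathbf P_x\{X_\epsilon(\epsilon^2)\in\cdot\,,\ X_\epsilon([0,\epsilon^2])\subset B(o_i,2\epsilon^2)\}\ge c_1\nu_i .$$

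Divide time into steps of length $\epsilon^2$. Suppose that a step goes from $x\in B_i$ to $y$ inside $B(o_i,2\epsilon^2)$. With probability $c_1\frac{d\nu_i}{dk(x,\cdot)}(y)$, declare its end a *regeneration of type $i$*. At such a time the process restarts with law $\nu_i$, independently of the path before that step. Let $R$ be the first regeneration time. This construction does not involve $\theta$.

**Lemma 5.** *For $x\in D_+$,*
$$\mathbf P_x\{R\wedge\tau_+>t\}\le2\exp(-te^{-2\delta/\epsilon^2}).$$
*For $x\in D_-$,*
$$\mathbf P_x\{\tau\le e^{h_0/\epsilon^2}\}\le2e^{-h_0/\epsilon^2}.$$

**Proof.** Fix a small $r>0$. By the large deviation lower bound and compactness, the process comes within distance $r$ of $A$ in bounded time with probability at least $e^{-\delta/\epsilon^2}$. From there it can enter some $B_i$ and regenerate in $O(r/\epsilon^2)$ steps, each of probability at least $c$. So a regeneration occurs in bounded time with probability at least $e^{-(\delta+Cr)/\epsilon^2}$. Iteration gives the first bound.

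Let $F=\exp(\kappa(\rho+3\rho_0)/\epsilon^2)$. By (1), $\mathcal LF\le0$ on the collar, while $\mathcal LF$ is exponentially small on $\{\rho\le-5\rho_0\}$. Thus $\mathbf E_xF(X_\epsilon(t\wedge\tau))\le1+t$ for $x\in D_-$. Since $F\ge e^{2h_0/\epsilon^2}$ on $\partial D_\theta$, the second bound follows. ∎

Define
$$\mu_i=\mathbf P_{\nu_i}\{X_\epsilon(\tau)\in\cdot\mid\tau<R\},\qquad m_i=\mathbf E_{\nu_i}(R\wedge\tau)\ge\epsilon^2/2 .$$
By Lemma 5, $R/\tau\to0$ in probability. The regenerations cut $[R,\tau]$ into $\mathcal K$ cycles, with types $I_k$ and durations $T_k$. The types form a killed Markov chain. Given this chain, the exit point has law $\mu_I$, where $I$ is the last type. Set $\zeta=\sum_km_{I_k}E_k$, with independent standard exponential variables $E_k$. This is the lifetime of a continuous time chain.

The partial sums of $T_k-m_{I_k}$, and those of $m_{I_k}(E_k-1)$, are martingales. Their increments have variance at most $Ce^{4\delta/\epsilon^2}$. Let $l=\lceil e^{h_0/(2\epsilon^2)}\rceil$. For either martingale $M$, Doob's inequality on dyadic blocks gives
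$$\mathbf P\Big\{\sup_{k\ge l}|M_k|/k>\epsilon^3\Big\}\le C\epsilon^{-6}e^{4\delta/\epsilon^2}/l\to0 .$$
The first $l$ cycles have expected total duration $o(e^{h_0/\epsilon^2})$, so $\mathcal K\ge l$ with high probability. Then both $\tau-R$ and $\zeta$ are within $\epsilon^3\mathcal K$ of $\sum m_{I_k}\ge\epsilon^2\mathcal K/2$. This proves Theorem 1. ∎

## 4. Estimates for the Occupation Density

Fix $i$ and start the process from $\nu_i$. Let $p$ be the density of its expected occupation measure up to time $R\wedge\tau_+$. It does not depend on $\theta$. Let $g\le p$ be the corresponding density up to time $R\wedge\tau$.

By the strong Markov property, $p$ and $g$ are Green potentials, in $D_+$ and in $D_\theta$ respectively, of linear combinations of the $\nu_j$. They therefore vanish on the respective boundaries. Away from the balls $B_j$ they are smooth positive solutions of
$$\mathcal L^*p=\tfrac{\epsilon^2}2\,a:D^2p-b_\epsilon\cdot\nabla p+c_\epsilon p=0,$$
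where $b_\epsilon=b+O(\epsilon^2)$ and $c_\epsilon=O(1)$ with all derivatives. The measure $\mu_i$ is the normalization of $e\,dS$, where
$$e=\tfrac{\epsilon^2}2(an\cdot n)|\nabla g|,\qquad\int e\,dS=\mathbf P_{\nu_i}\{\tau<R\}.$$

Put $V_\epsilon=-\epsilon^2\log p$. Then
$$H_\epsilon(x,\nabla V_\epsilon)=\tfrac{\epsilon^2}2a:D^2V_\epsilon,\qquad H_\epsilon(x,P)=b_\epsilon\cdot P+\tfrac12aP\cdot P+\epsilon^2c_\epsilon .\tag{2}$$
On balls of radius $\epsilon^2$, the equation for $p$ rescales to a uniformly elliptic one. The Harnack and Schauder estimates [14] give
$$|\nabla V_\epsilon|\le C,\qquad|D^2V_\epsilon|\le C\epsilon^{-2}\tag{3}$$
at distance at least $2\epsilon^2$ from $A\cup\partial D_+$.

### 4.1 Behavior near the boundary

**Lemma 6.** *For admissible $\theta$,*
$$V_\epsilon\ge\min_{\partial D_\theta}V_\epsilon+\kappa\rho_\theta\quad\text{on }D_+\setminus D_\theta.\tag{4}$$

**Proof.** The function $\phi=e^{-\kappa\rho_\theta/\epsilon^2}$ satisfies $\mathcal L^*\phi/\phi=\epsilon^{-2}H(x,\kappa\nabla\rho_\theta)+O(1)<0$. Hence $p/\phi$ has no interior maximum in $D_+\setminus\bar D_\theta$. It vanishes on $\partial D_+$, so its maximum is attained on $\partial D_\theta$. ∎

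**Lemma 7.** *Let $M=\max_{\partial D_\theta}p$. Then $e\le Cp$ on $\partial D_\theta$. For each $\eta>0$,*
$$\frac{e(y)}{|b\cdot n|\,p(y)}\to1,$$
*uniformly over $\theta\in\Theta$ and over $y\in\partial D_\theta$ with $p(y)\ge\eta M$.*

**Proof.** By (3), $g\le Cp(y)$ on $B(y,\epsilon^2)\cap D_\theta$. The boundary gradient estimate gives $e\le Cp$.

The difference $f=p-g$ is the occupation density between $\tau$ and $R\wedge\tau_+$. By Lemma 5, $\int f\le CMe^{2\delta/\epsilon^2}$. Harnack's inequality then gives $f\le Me^{3\delta/\epsilon^2}$ on $\{\rho=-2\rho_0\}$. For large $C_1$, the function
$$Me^{-C_1\rho_\theta}+Me^{3\delta/\epsilon^2}e^{-\kappa(\rho+2\rho_0)/\epsilon^2}$$
is a strict supersolution for $\mathcal L^*$ on $D_\theta\cap\{\rho>-2\rho_0\}$, and it dominates $f$ on the boundary of that set. Therefore $f\le CM$ on $D_\theta\cap\{\rho\ge-\rho_0\}$.

Now take sequences $\epsilon\to0$, $\theta_\epsilon\to\theta$ and $y_\epsilon\to y$, with $p(y_\epsilon)\ge\eta M$. Along a subsequence, $p(y_\epsilon+\epsilon^2w)/p(y_\epsilon)$ converges to a positive entire solution $\tilde p(w)$ of
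$$\tfrac12a(y):D^2\tilde p-b(y)\cdot\nabla\tilde p=0 .$$
Every such solution is a mixture of the exponentials $e^{-P\cdot w}$ with $H(y,P)=0$. This is the representation theorem for positive solutions of $\Delta u=u$ [6], after a change of variables.

By (4), $\tilde p\le\eta^{-1}e^{-c\,n\cdot w}$ for $n\cdot w\ge0$. So only nonzero $P$ parallel to $n$ can occur, and
$$\tilde p=e^{-\lambda n\cdot w},\qquad\lambda=2|b\cdot n|/(an\cdot n).$$

The rescaled $f$ converges, locally in $C^1$ up to the boundary, to a bounded solution on $\{n\cdot w<0\}$ with boundary value $1$. The diffusion with constant drift $-b(y)$ leaves this half-space almost surely, so that solution is identically $1$. The rescaled $g$ thus converges to $\tilde p-1$. Hence $e(y_\epsilon)/p(y_\epsilon)\to\frac12(an\cdot n)\lambda=|b\cdot n|$. ∎

### 4.2 A second variation inequality

For a velocity $u$ and a clock speed $\alpha>0$, let
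$$\ell_\epsilon(x,u,\alpha)=\frac{|u+\alpha b_\epsilon(x)|_x^2}{2\alpha}-\alpha\epsilon^2c_\epsilon(x).$$
For every $P$, and also for $\epsilon=0$,
$$\ell_\epsilon+P\cdot u+\alpha H_\epsilon(x,P)=\frac{|u+\alpha\,\partial_PH_\epsilon(x,P)|_x^2}{2\alpha}.\tag{5}$$

Let $O$ be open with compact closure in $D_+\setminus A$, and let $x\in O$. Let $Y$ solve
$$dY=u_t\,dt+\epsilon\sigma(Y)\,dW,\qquad u_t=-(b_\epsilon+a\nabla V_\epsilon)(Y_t),\qquad Y_0=x .$$
Let $S$ be the minimum of a fixed time $T$ and the exit time of $Y$ from $O$. By (3), $u_t$ is bounded up to time $S$.

**Lemma 8.** *For smooth deterministic functions $\psi:[0,T]\to\mathbb R^d$ and $\vartheta:[0,T]\to\mathbb R$,*
$$D^2V_\epsilon(x)[\psi(0)]\le\mathbf E\Big(D^2V_\epsilon(Y_S)[Y'_S]+\int_0^SD^2\ell_0(Y_t,u_t,1)[(\psi,\dot\psi,\vartheta)]\,dt\Big)+O(\epsilon),$$
*where $Y'$ is a process with $\sup_{t\le S}|Y'_t-\psi(t)|=O(\epsilon)$ in every $L^q$. The errors are uniform for $\psi,\vartheta$ bounded in $C^1$.*

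**Proof.** Keep the process $u_t$ and the time $S$ fixed. For small $h$, define
$$dY^h=(u_t+h\dot\psi)\,dt+\epsilon\sqrt{1+h\vartheta}\;\sigma(Y^h)\,dW,\qquad Y^h_0=x+h\psi(0).$$
By (2), (5) and Itô's formula,
$$V_\epsilon(Y^h_t)+\int_0^t\ell_\epsilon(Y^h,u+h\dot\psi,1+h\vartheta)\,dt$$
is a submartingale as long as $Y^h$ stays near $\bar O$. For $h=0$ it is a martingale.

Cut off $V_\epsilon$ smoothly outside a neighborhood of $\bar O$, and let $\Phi(h)$ be the expectation of this process at time $S$. For fixed $\epsilon$, the probability that $Y^h$ leaves that neighborhood before $S$ is $O(h^4)$. Hence
$$\Phi(h)\ge V_\epsilon(x+h\psi(0))-O(h^4),$$
with equality at $h=0$. It follows that $D^2V_\epsilon(x)[\psi(0)]\le\Phi''(0)$.

Let $Y',Y''$ be the derivatives of $Y^h$ at $h=0$. Differentiating the equation shows that $Y'-\psi$ and $Y''$ are $\epsilon$ times stochastic integrals with bounded moments. Expanding $\Phi''(0)$ and using $|\nabla V_\epsilon|\le C$ gives the claim. ∎

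Apply the lemma with $T$ small, $\psi(t)=(1-t/T)\xi$, $|\xi|=1$ and $\vartheta=0$. Then $\mathbf P\{S<T\}\le Ce^{-c/\epsilon^2}$, so $\mathbf E|Y'_S|^2=O(\epsilon^2)$. Together with (3), this yields
$$D^2V_\epsilon\le CI\quad\text{on each compact subset of }D_+\setminus A.\tag{6}$$

## 5. Proof of Theorem 2

We first record a standard estimate for convex functions.

**Lemma 9.** *Let $F$ be convex on $B(x,4r)$, with $|F|\le Mr^2$. For all $y\in B(x,r)$ outside a set of measure $C_dMr^d/K$, the function $F$ is differentiable at $y$ and*
$$0\le F(y+w)-F(y)-\nabla F(y)\cdot w\le K|w|^2\quad\text{for }|w|\le r .$$

**Proof.** The positive measure $\Delta F$ has mass at most $CMr^d$ on $B(x,3r)$. Let $\mathcal M$ be the maximal function of its restriction to that ball. At a point $y$ of differentiability, the middle expression is a nonnegative convex function of $w$. Its mean on the sphere of radius $t\le2r$ is
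$$c_d\int_0^t\Delta F(B(y,t'))\,t'^{\,1-d}\,dt'\le Ct^2\mathcal M(y).$$
This mean controls its supremum on the ball of radius $t/2$. The weak $(1,1)$ inequality for $\mathcal M$ completes the proof. ∎

The next lemma is where the typicality of the boundary enters.

**Lemma 10.** *Let $U$ be Lipschitz on $\{|\rho|\le\rho_0\}$, and put $m(\theta)=\min_{\partial D_\theta}U$. Suppose that, for every admissible $\theta$,*
$$U\ge m(\theta)+c\rho_\theta\quad\text{on }\{|\rho|\le\rho_0\}\setminus D_\theta .\tag{7}$$

1. *For $K\ge C$ and all $\theta\in\Theta$ outside a set of measure $C/K$, there is $z\in\partial D_\theta$ such that $U(y)\ge U(z)+c|y-z|^2/(4K)$ on $\partial D_\theta$.*
2. *Suppose also that $U$ is smooth and $D^2U\le CI$. Then for every Borel set $E$, the set of $\theta\in\Theta$ for which a minimizer of $U$ on $\partial D_\theta$ lies in $E$ has measure at most $C|E|$.*

*The constants depend on $U$ only through the assumed bounds.*

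**Proof.** By (7), $m(s',v)-m(s,v)\ge c(s'-s)$ for $s'>s$. So for Borel $G\subset\Theta$,
$$|G|\le c^{-1}\int\big|\{v:\ (s,v)\in G\text{ and }m(s,v)=m\text{ for some }s\}\big|\,dm.\tag{8}$$
The integration is over an interval of bounded length. We may therefore work at a fixed level $m$.

*Part 1.* Define the convex function
$$\Sigma_m(v)=\max\{\rho(x)+v\cdot x:\ |\rho(x)|\le\rho_0,\ U(x)\le m\}.$$
If $m(s,v)=m$, then (7) gives $\Sigma_m(v)=s$. Every minimizer $z$ on $\partial D_{(s,v)}$ is a subgradient of $\Sigma_m$ at $v$. By Lemma 9, outside a set of $v$ of measure $C/K$,
$$\Sigma_m(v+w)\le s+w\cdot z+K|w|^2\quad\text{for }|w|\le\theta_0 .$$

Given $y\in\partial D_\theta$, take $w=(y-z)/(2K)$ and $\theta'=(\Sigma_m(v+w),v+w)$. This parameter is admissible. We have $m(\theta')\ge m$, since otherwise $U<m$ at some points just outside $\bar D_{\theta'}$, contrary to the definition of $\Sigma_m$. Also
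$$\rho_{\theta'}(y)=s+w\cdot y-\Sigma_m(v+w)\ge|y-z|^2/(4K).$$
Now apply (7) with $\theta'$, and then (8).

*Part 2.* Let $z$ be a minimizer with $U(z)=m$. By (7), $|\nabla U(z)|$ is bounded below, and the outer normal at $z$ is $n(z)=\nabla U(z)/|\nabla U(z)|$. For a uniform radius $r$, the Hessian bound and (7) give
$$B(z-rn(z),r)\subset\{U<m\},\qquad B(z+rn(z),r)\subset\{U>m\}.$$

For two such points $z,z'$ at the same level, disjointness of these balls gives
$$|z-z'\pm r(n(z)+n(z'))|\ge2r .$$
Adding the squares yields $r|n(z)-n(z')|\le|z-z'|$. Since $v=t\,n(z)-\nabla\rho(z)$ for some $t\in[0,C]$, the relevant set of $v$ has measure at most $C\mathcal H^{d-1}(E\cap\{U=m\})$. Now use (8) and the coarea formula. ∎

By (3), (4) and (6), the lemma applies to $U=V_\epsilon$, uniformly in $\epsilon$. Let $\Theta_{\epsilon,K}$ be the set on which part 1 holds for all $i$, and let $z_i$ be the corresponding minimizers.

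At $z=z_i$, the gradient of $V_\epsilon$ is normal to $\partial D_\theta$. So (6) supplies the matching upper bound, and
$$\frac cK|y-z|^2\le V_\epsilon(y)-V_\epsilon(z)\le C|y-z|^2,\qquad y\in\partial D_\theta.\tag{9}$$
Let $f_i$ be the normalization of $|b\cdot n|\,p$. The bounds in Theorem 2 follow from (9). For each fixed $L$, Lemma 7 gives $e\sim|b\cdot n|\,p$ on $\{|y-z|\le L\epsilon\}$. Outside this set, both densities have relative mass tending to zero as $L\to\infty$, because $e\le Cp$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $d=2$ and fix $i$. It suffices to prove the convergence along a subsequence of an arbitrary sequence $\epsilon\to0$. By (3), after subtracting constants we may assume that $V_\epsilon\to V_0$ locally uniformly on $D_+\setminus A$.

The limit extends to a Lipschitz function on $D_+$. By (6) it is locally semiconcave off $A$. Moreover $\nabla V_\epsilon(x_\epsilon)\to\nabla V_0(x)$ whenever $x_\epsilon\to x$ and $V_0$ is differentiable at $x$.

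We use Alexandrov's theorem in the following form [20, Chapter 13]. At almost every point, $V_0$ has a second order expansion, and $\nabla V_0$ is differentiable relative to its domain, with derivative $D^2V_0$. The function $D^2V_0$ is locally integrable.

Let $\mathcal C$ be the compact set of all limit points of minimizers of $V_\epsilon$ on $\partial D_{\theta_\epsilon}$, with $\theta_\epsilon\in\Theta$. The main step is the following sharp form of (6), proved in Section 7.

**Lemma 11.** *For almost every $x\in\mathcal C$, and all sequences $x_\epsilon\to x$ and $\xi_\epsilon\to\xi$,*
$$\limsup D^2V_\epsilon(x_\epsilon)[\xi_\epsilon]\le D^2V_0(x)[\xi].$$

### 6.1 Gaussian shape

Fix a small $\eta>0$. Let $x$ be a point as in Lemma 11 that is also a Lebesgue point of $D^2V_0$. Put $Q=D^2V_0(x)+\eta^2I$. For all small $r$, and then all small $\epsilon$, the function
$$F(y)=V_0(x)+\nabla V_0(x)\cdot(y-x)+\tfrac12Q[y-x]-V_\epsilon(y)$$
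is convex on $B(x,4r)$, and $|F|\le10\eta^2r^2$ there. Apply Lemma 9 with $K=\eta$. For all $z\in B(x,r)$ outside a set of measure $C\eta r^2$,
$$\big|V_\epsilon(z+w)-V_\epsilon(z)-\nabla V_\epsilon(z)\cdot w-\tfrac12Q[w]\big|\le\eta|w|^2,\qquad|w|\le r.\tag{10}$$
We may also require $|D^2V_0-Q|\le2\eta$ on $B(x,r)$ outside a set of measure $\eta r^2$.

By Vitali's theorem, finitely many disjoint balls of this kind cover $\mathcal C$ up to measure $\eta$. For small $\epsilon$, all minimizers lie in any given neighborhood of $\mathcal C$. So by Lemma 10(2), outside a set of $\theta$ of measure $C\eta$, the point $z=z_i$ lies in one of the balls and satisfies (10).

Parametrize $\partial D_\theta$ near $z$ by the tangential coordinate, $y=y(u)$. Then
$$\big|V_\epsilon(y(u))-V_\epsilon(z)-\tfrac12\lambda u^2\big|\le\eta u^2+C_\eta|u|^3,\qquad\lambda=Q[y'(0)]+\nabla V_\epsilon(z)\cdot y''(0).\tag{11}$$

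Suppose also that $\theta\in\Theta_{\epsilon,K}$ and $\eta\ll1/K$. Then (9) gives $c/K\le\lambda\le C$ and controls the tails. Substitute $u=\epsilon w$ in the density $f_i$. The upper limit of the distance from $\mathcal N(0,1/\lambda)$ is then bounded by a quantity that tends to zero with $\eta$, for fixed $K$. The excluded parameters have measure at most $C\eta+C/K$. Letting $\eta\to0$ and then $K\to\infty$ proves part 1.

### 6.2 Identification under Condition (S)

Normalize $V_0(o)=0$, and let $m_0=\min_{\partial D_\theta}V_0$. We claim that
$$\min\{V(o,\cdot),\,m_0+h_0\}=\min\{V_0,\,m_0+h_0\}\quad\text{on }\{\rho\le2\rho_0\}.\tag{12}$$
We use two facts from Section 7.1. The increase of $V_0$ along a path in $D_+$ is at most the action of the path. From each point $y$ of differentiability, there is a backward path $\gamma_y$ along which equality holds.

By (4), $V_0\ge m_0+h_0$ on $\{\rho=2\rho_0\}$. Together with the first fact, this gives the inequality $\ge$ in (12).

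Conversely, let $V_0$ be differentiable at $y$, with $V_0(y)<m_0+h_0$. The path $\gamma_y$ stays in $\{\rho<2\rho_0\}$ and has finite action. If it reaches $o$, then $V(o,y)\le V_0(y)$. Otherwise its time shifts accumulate on a complete orbit of the flow, so it has a limit point $y'\in\Lambda$. Then
$$V(o,y)\le V(o,y')+V_0(y)-V_0(y').$$
Here $V(o,y')=0$. Also $V_0(y')\ge0$, because $V(y',o)=0$ and, by (1), paths of small action cannot cross the collar outward. This proves (12).

By Lemma 10(1) applied to $V_0$, for almost every $\theta$ the minimizer $z(\theta)$ is unique, and $V_0$ grows at least quadratically from it along $\partial D_\theta$. Hence the minimizers of $V_\epsilon$ converge to $z(\theta)$. Lemma 10(2) passes to the limit, so the image of Lebesgue measure under $\theta\mapsto z(\theta)$ has a bounded density. In particular, Alexandrov's theorem applies at $z(\theta)$ for almost every $\theta$. This gives the expansion with $\lambda(\theta)>0$.

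Outside a further set of measure $C\eta$, the points $z_1$ and $z(\theta)$ lie in the same ball of Section 6.1, and $|Q-D^2V_0(z(\theta))|\le2\eta$. Thus $\lambda=\lambda(\theta)+O(\eta)+o(1)$ in (11). This proves part 2. ∎

## 7. Proof of Lemma 11

### 7.1 Characteristics

Let $L(x,u)=\ell_0(x,u,1)$ be the Lagrangian for paths run backward in time. By (2) and (6), $H(x,\nabla V_0)\le0$ at points of differentiability. Consequently every Lipschitz path in $D_+$ satisfies
$$V_0(\gamma(0))\le V_0(\gamma(T))+\int_0^TL(\gamma,\dot\gamma)\,dt.\tag{13}$$
A path giving equality is called *calibrated*. We use a standard local fact [11, Section 4.3]. A calibrated path is the projection of a solution of
$$\dot\gamma=-\partial_PH(\gamma,P),\qquad\dot P=\partial_xH(\gamma,P).\tag{14}$$
At its interior points $V_0$ is differentiable and $\nabla V_0=P$. The same equality holds at an endpoint where $V_0$ is differentiable.

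Let $V_0$ be differentiable at $x\notin A$. Let $\gamma_x$ solve (14) with initial value $(x,\nabla V_0(x))$, and let $T_x$ be its exit time from $D_+\setminus A$. Fix $T<T_x$ and $O\supset\gamma_x([0,T])$. Start the process $Y$ of Section 4.2 at $x_\epsilon\to x$. Its martingale terms have brackets $O(\epsilon^2)$. So along a subsequence, almost surely,
$$Y_t=x+\int_0^tu+o(1)\quad(t\le S),\qquad V_0(x)=V_0(Y_S)+\int_0^SL(Y_t,u_t)\,dt+o(1).$$
By (13) and lower semicontinuity, every limit of $Y$ is calibrated, and the actions converge. Such a limit must be $\gamma_x$. Therefore $\gamma_x$ is calibrated, and in probability
$$S=T\text{ eventually},\qquad Y\to\gamma_x\text{ uniformly},\qquad u\to\dot\gamma_x\text{ in }L^2[0,T].$$
The last convergence holds because $L$ is a positive definite quadratic function of the velocity.

Calibration gives $H=0$ along $\gamma=\gamma_x$. Hence
$$|\dot\gamma|_\gamma=|b(\gamma)|_\gamma,\qquad\frac d{dt}V_0(\gamma)=-\tfrac12aP\cdot P.\tag{15}$$

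Suppose now that $x\in\mathcal C$. Passing to the limit in (4) shows that $|P(0)|\ge c$ and that $\gamma$ stays in some $\bar D_\theta$. Thus $T_x$ is finite only if $\gamma$ hits $A$. Since $\{P=0\}$ is invariant, $P$ never vanishes. Because $H=0$, neither $b(\gamma)$ nor $\dot\gamma$ ever vanishes.

### 7.2 The second variation along a characteristic

Let $\mathcal C'$ be the set of points of $\mathcal C$ at which Alexandrov's theorem applies, and let $x\in\mathcal C'$. The map $x\mapsto\gamma_x(t)$ is differentiable at $x$ relative to its domain. Call its derivative $J_x(t)$. The flow property gives
$$J_x(t)\dot\gamma(0)=\dot\gamma(t).\tag{16}$$

Let $(\xi(t),\pi(t))$ solve the linearization of (14) with initial value $(\xi,D^2V_0(x)\xi)$. Then $\xi(t)=J_x(t)\xi$. Differentiating $H(x,\nabla V_0)=0$, and using the linearized equations, we obtain
$$dH(\xi,\pi)=0,\qquad D^2H[(\xi,\pi)]=\xi\cdot\dot\pi-\pi\cdot\dot\xi\qquad\text{for all }t.\tag{17}$$

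Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi(T)=0$, and put $\psi=\chi\,\xi(\cdot)$. In (5) with $\epsilon=0$, substitute
$$\gamma+h\psi,\qquad\dot\gamma+h\dot\psi,\qquad1+h\vartheta,\qquad P+h\chi\pi$$
for $x,u,\alpha,P$. Differentiate twice at $h=0$ and use (17). This gives
$$D^2\ell_0(\gamma,\dot\gamma,1)[(\psi,\dot\psi,\vartheta)]=|\dot\chi\,\xi-\vartheta\dot\gamma|_\gamma^2-\frac d{dt}(\chi^2\,\pi\cdot\xi).$$

Let $w(t)$ be the distance, in the norm $|\cdot|_\gamma$, from $\xi(t)$ to the line spanned by $\dot\gamma(t)$. Choose $\vartheta$ so that the first term on the right equals $\dot\chi^2w^2$.

Apply Lemma 8 at $x_\epsilon$, with $\psi+(1-t/T)(\xi_\epsilon-\xi)$ in place of $\psi$. By (6), the terminal term has nonpositive upper limit, since $Y'_S\to0$ in $L^2$. By Section 7.1, the integral converges. Optimizing over $\chi$ and letting $T\uparrow T_x$, we obtain
$$\limsup D^2V_\epsilon(x_\epsilon)[\xi_\epsilon]\le D^2V_0(x)[\xi]+\Big(\int_0^{T_x}w^{-2}\,dt\Big)^{-1}.\tag{18}$$
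It remains to show that, for almost every $x\in\mathcal C'$, the integral diverges for every $\xi$. Only this step uses $d=2$.

### 7.3 A length–area inequality

We first prove that, for every Borel function $f\ge0$,
$$\int_{\mathcal C'}\int_0^{T_x}f(\gamma_x(t))\,|\det J_x(t)|\,dt\,dx\le C\int_{D_+}f(y)\,dy.\tag{19}$$

If $y=\gamma_x(t)$ with $t<T_x$, then $x$ is recovered by solving (14) backward from $(y,\nabla V_0(y))$. So $x\mapsto\gamma_x(t)$ is injective. Being differentiable at each point of its domain, it is Lipschitz on each of countably many pieces, and the area formula applies [15].

The left side of (19) therefore equals $\int f(y)\,\mathcal T(y)\,dy$. Here $\mathcal T(y)$ is the measure of the set of $t$ such that $y=\gamma_x(t)$ for some $x\in\mathcal C'$ with $t<T_x$. All these points $x$ lie on one calibrated path. By (15), $V_0$ is nonincreasing along it, and decreases at rate at least $c$ while the path is in $\mathcal C'$. Thus $\mathcal T\le C$, which proves (19).

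In the plane, (16) gives $w|\dot\gamma|\le C_\xi|\det J_x|$. By Hölder's inequality,
$$\int_0^{T_x}\big(f(\gamma)|\dot\gamma|\big)^{2/3}dt\le\Big(\int_0^{T_x}f(\gamma)\,w\,|\dot\gamma|\,dt\Big)^{2/3}\Big(\int_0^{T_x}w^{-2}dt\Big)^{1/3}.\tag{20}$$
For integrable $f$, the first factor on the right is finite for almost every $x$, by (19). So it suffices to find a countable family of integrable functions $f$ such that, for each $\gamma$, one of them makes the left side of (20) infinite.

Suppose that $b$ vanishes at a point where its first and second derivatives do not all vanish. Then this point is a regular zero of a component of $b$, or of one of its first derivatives. Hence all such points are covered by countably many compact sets $Z\subset\{b=0\}$, each contained in a smooth arc. Let $d_Z$ be the distance to $Z$. Our family consists of
$$1,\qquad|y-o_j|^{-3/2},\qquad d_Z^{-1}\big(\log(C_Z/d_Z)\big)^{-3/2},$$
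with $C_Z$ large. The last functions are integrable on $D_+$ because $|\{d_Z<r\}|=O(r)$. There are three cases.

*Case 1: $T_x<\infty$.* The path reaches some $o_j$ with nonzero speed. For $f=|y-o_j|^{-3/2}$, the integrand on the left of (20) is at least $c/(T_x-t)$ near $T_x$.

*Case 2: $T_x=\infty$ and $\int|\dot\gamma|^{2/3}dt=\infty$.* Take $f=1$.

*Case 3: $T_x=\infty$ and $\int|\dot\gamma|^{2/3}dt<\infty$.* The path has finite length. By (15) it converges to a zero $y_*$ of $b$. Let $r(t)$ be its remaining length.

If $b=O(|y-y_*|^3)$, then $|\dot\gamma|\le Cr^3$, and
$$\int|\dot\gamma|^{2/3}dt=\int|\dot\gamma|^{-1/3}|dr|\ge c\int_0\frac{dr}r=\infty .$$
This is excluded, so $y_*$ belongs to one of the sets $Z$. Along the path, $d_Z$ is positive and tends to zero, and $|\dot d_Z|\le|\dot\gamma|\le Cd_Z$. For the corresponding $f$,
$$(f|\dot\gamma|)^{2/3}=\frac{(|\dot\gamma|/d_Z)^{2/3}}{\log(C_Z/d_Z)}\ge\frac{c\,|\dot d_Z|}{d_Z\log(C_Z/d_Z)} ,$$
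and the integral of the right side diverges.

Thus $\int_0^{T_x}w^{-2}dt=\infty$ for almost every $x\in\mathcal C'$. By (18), Lemma 11 follows. ∎

## 8. Proof of Theorem 4

In higher dimensions, backward characteristics can separate so fast that the noise does not erase the structure they carry. We use shears to produce this separation, and occasional compressions to create the structure.

### 8.1 The system

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and embed $(-2,2)\times\mathbb T^{d-1}$ in $\mathbb R^d$, with coordinates $(r,y)$. We use the following ingredients.

- $U$ is smooth, even and convex, with $U(0)=0$ and $U'(r)=\exp(-|\log r|^{3/2})$ for small $r>0$.
- $\psi_1,\psi_2\ge0$ are smooth and have integral one. They are compactly supported in $(\frac34,1)$ and $(\frac12,\frac34)$ respectively.
- $f_n$ is a smoothing of $\operatorname{dist}(\cdot,2\pi\mathbb Z)$, unchanged outside the $4^{-n}$-neighborhood of $\pi\mathbb Z$. It satisfies $|f_n'|\le1$ and $|f_n^{(m)}|\le C_m4^{mn}$.

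Let $y_{[n]}$ denote $y_1$ for odd $n$ and $y_2$ for even $n$. Given a large $n_0$ and numbers $\omega_n\in\{0,1\}$, set
$$F=U'(|r|)\sum_{n\ge n_0}2^n\Big(\omega_n\psi_1(2^n|r|)\sin(y_1+y_2)+\psi_2(2^n|r|)\,8^nf_n(y_{[n]})\Big)\,\partial_{y_{[n+1]}} .$$
The field $F$ is smooth, because $U'$ is flat at $0$. We call the terms containing $\omega_n$ *compressions*. The other terms are divergence free.

On $\{|r|\le3/2\}$ take $\rho=r^2-1$ and
$$\mathcal L=\tfrac{\epsilon^2}2(\partial_r^2+\Delta_y)-U'(r)\partial_r-F\cdot\nabla_y ,$$
and extend these data to $\mathbb R^d$. The set $\Lambda=\{r=0\}$ is a torus of equilibria, so Condition (S) holds. Take $x_0=o\in\Lambda$. Since $F$ is orthogonal to $\nabla U$, the quasipotential is $2U$.

Consider the motion $\dot r=-U'$, $\dot y=F$, started in the collar. Let $u_n(y)$ and $u_{n-1}(y)$ be the values of $y_{[n]}$ and $y_{[n+1]}$ when $|r|=2^{-n}$. Let $\varphi$ be the time-one map of $\dot x=\sin x$, and let $\varphi^0$ be the identity. Then
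$$u_{n+1}=\varphi^{\omega_n}(u_n+u_{n-1})-u_n+8^nf_n(u_n).\tag{21}$$
Across the $n$th shell, $\exp\int\operatorname{div}F\,dt=\varphi'(u_n+u_{n-1})^{\omega_n}$. The periodic function $\varphi'$ has range $[e^{-1},e]$.

Put $L_n=\prod_{n_0\le m<n}8^m$. The map across shell $m$ has Lipschitz constant at most $8^m+7$ in the maximum norm. So the map across shells $n,\dots,m-1$ has Lipschitz constant at most $2L_m/L_n$.

Call $y$ *$k$-good* if $\operatorname{dist}(u_n(y),\pi\mathbb Z)\ge2\cdot4^{-n}$ for $n_0\le n<k$. Call it *good* if it is $k$-good for all $k$. The Jacobian of $(y_1,y_2)\mapsto(u_n,u_{n-1})$ is at least $e^{-n}$ in absolute value. So the points that are not good have measure at most $C\sum_{n\ge n_0}(e/4)^n$.

Lemma 10 applies to $2U$, with constants independent of $F$. We can therefore fix $n_0$ so large that the following holds for every choice of $(\omega_n)$. For at least half of $\Theta$, the minimizer $z(\theta)$ of $U$ on $\partial D_\theta$ is unique and nondegenerate, and its $y$-coordinate is good.

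### 8.2 The occupation density at one scale

Write $p=e^{-2U/\epsilon^2}G$, where densities are now taken with respect to $dr\,dy$. Since $N=1$, we have $\mathcal L^*p=-q\nu_1$, where $q=\mathbf P_{\nu_1}\{\tau_+<R\}$. By Lemma 5, $q$ is exponentially small. Therefore
$$\hat{\mathcal L}G+(\operatorname{div}F)\,G=-q\,e^{2U/\epsilon^2}\nu_1,\qquad\hat{\mathcal L}=\tfrac{\epsilon^2}2\Delta-U'\partial_r+F\cdot\nabla_y.\tag{22}$$

**Lemma 12.** *There is $c_0>0$ with the following property. Fix $j$ and at most $j-1$ compressions. For large $k$, choose $\omega_k\in\{0,1\}$, set all remaining $\omega_n$ equal to zero, and let $\epsilon=c_0/L_k$. Then there is a constant $\bar G$ such that*
$$e^{-j-1}\le G/\bar G\le e^{j+1}\quad\text{on }\{|\rho|\le\rho_0\}.\tag{23}$$
*If $(r,y)$ lies in this set and $y$ is $k$-good, then there are $B>0$, $\phi\in\mathbb T$ and $\lambda\in\mathbb R^{d-1}$, with $\frac12\le|\lambda|\le2$, such that*
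$$\Big|\frac{G(r+\epsilon w_0,y+\epsilon w)}B-\varphi'(\phi+c_0\lambda\cdot w)^{\omega_k}\Big|\le\frac{\omega_k}{10}+\frac1j\quad\text{for }|(w_0,w)|\le j.\tag{24}$$

**Proof.** Let $\hat X$ be the diffusion generated by $\hat{\mathcal L}$. Put $\Gamma_n=\exp(n^{5/3})$. This sequence dominates $C^n/U'(2^{-n-2})$, while
$$\Gamma_k=\epsilon^{-o(1)},\qquad\sum_n\Gamma_n^3/L_n<\infty .$$
Constants $C'$ may depend on the fixed compressions. Limits are taken as $k\to\infty$.

*Step 1: $G$ is nearly constant on $\{|r|\le r_*\}$, where $r_*=2^{-k-2}$.*

Let $T_*$ be the hitting time of this set, and put $\mathcal W=\exp\int_0^{T_*\wedge\tau_+}\operatorname{div}F(\hat X)\,dt$. The function
$$\Psi=\exp\Big(|r|+3\int_0^{|r|}\sum_n\omega_n2^n\psi_1(2^nr')\,dr'\Big)$$
satisfies $\hat{\mathcal L}\Psi\le-3|\operatorname{div}F|\,\Psi$ for $|r|\ge r_*$, because $|U'|\gg\epsilon^24^k$ there. Hence $\mathbf E\exp(3\int|\operatorname{div}F|\,dt)\le C'$ over this time interval. The Feynman–Kac formula gives
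$$G(x)=\mathbf E_x\big[\mathcal W\,G(\hat X_{T_*});\,T_*<\tau_+\big],\qquad\text{so}\qquad\max G\le C'\max_{|r|\le r_*}G.\tag{25}$$

Next start $\hat X$ in $\{|r|\le r_*\}$. The Lyapunov function $e^{U/\epsilon^2}$ shows that it reaches $|r|=2r_*$ before time $\epsilon^{-3}$ with probability at most $C\epsilon^{-3}\exp(-1/(\Gamma_k\epsilon^2))$. Until then it meets no compression.

For the process with all compressions removed, the law at time $\epsilon^{-3}$ depends on the starting point only by $o(1)$ in total variation. For the $r$-coordinate this follows from reflection coupling, since $U$ is convex. Given the path of $r$, the $y$-coordinate has a divergence free drift. By the inequalities of Nash and Poincaré, its law becomes uniform as $\epsilon^2t\to\infty$, uniformly in that drift.

The source in (22) contributes an exponentially small amount during this time, whereas $\max G\ge c\int p\ge c\epsilon^2$. So the oscillation of $G$ on $\{|r|\le r_*\}$ is $o(\max G)$. By (25), $G=\bar G(1+o(1))$ on that set for some constant $\bar G$. Consequently
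$$G(x)/\bar G=\mathbf E_x\mathcal W+o(1)\quad\text{for }|\rho(x)|\le2\rho_0.\tag{26}$$

*Step 2: the effect of the noise.*

Start at $x=(r,y')$ with $|\rho(x)|\le2\rho_0$. Let $t_n$ be the hitting time of $|r|=2^{-n}$. Let $M_n$ be the maximal displacement of the driving Brownian motion on $[t_n,t_n+\Gamma_n]$. Then $\mathbf EM_n\le C\Gamma_n^{1/2}$. With high probability, $\epsilon M_n\le\sqrt\epsilon$ for all $n\le k+1$.

Compare $\hat X$ after time $t_n$ with the noiseless motion from the same point. By convexity of $U$, the $r$-coordinates differ by at most $2\epsilon M_n$. So $t_{n+1}-t_n\le\Gamma_n$, and only the $n$th term of $F$ acts during this crossing.

The coordinate $y_{[n]}$ changes by at most $\epsilon M_n$. The drift of $y_{[n+1]}$ depends on $y_{[n+1]}$ itself only through the compression, and the time integral of the corresponding Lipschitz constant is at most one. Gronwall's inequality therefore bounds the error of this crossing by $\epsilon\Gamma_n^2M_n$. The error in $\int\operatorname{div}F\,dt$ is $o(1)$.

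Let $M_*$ be the maximal Brownian displacement before $t_{n_0}$, and put
$$\Xi=M_*+\sum_{n\le k}\Gamma_n^2M_n/L_n .$$
Then $\mathbf E\,\Xi\le C$, with $C$ independent of $k$ and of the compressions. By the Lipschitz bound after (21), the position at time $t_m$ differs from the noiseless one by at most $C\epsilon L_m\Xi$. This is $o(1)$ at each fixed compression, and it is $Cc_0\Xi$ for $m=k$.

Since $\mathcal W$ is uniformly integrable, (26) gives
$$\frac{G(r,y')}{\bar G}=B_0(y')\Big(\varphi'\big(u_k(y')+u_{k-1}(y')\big)^{\omega_k}+O(c_0\omega_k)\Big)+o(1).\tag{27}$$
Here $B_0$ is the product of the factors $\varphi'$ from the fixed compressions. It is smooth and independent of $k$, and $|\log B_0|\le j-1$. Choose $c_0$ so that the term $O(c_0)$ is at most $1/10$ in absolute value. Then (23) follows.

*Step 3: linearization at a good point.*

Let $y$ be $k$-good, and let $|y'-y|\le j\epsilon$. For $n<k$, the value of $u_n$ changes by $O(j\epsilon L_n)=o(4^{-n})$, uniformly in $n$. So all the functions $f_n$ in (21) are affine, with slope $\pm1$, at the relevant points. Thus
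$$\nabla u_{n+1}=\pm8^n\nabla u_n+O(|\nabla u_n|+|\nabla u_{n-1}|).$$
Since $n_0$ is large, this gives $\frac12\le|\nabla u_k|/L_k\le2$. After the last fixed compression the recursion is affine, so $|D^2u_k|\le C'L_k$. Therefore
$$(u_k+u_{k-1})(y+\epsilon w)=\phi+c_0\lambda\cdot w+o(1),\qquad\lambda=\nabla u_k(y)/L_k .$$
Substituting this into (27) proves (24). ∎

### 8.3 End of the construction

We choose $k_1<k_2<\cdots$ inductively. Put $\omega_{k_j}=1$ for odd $j$, and $\omega_n=0$ for all other $n$. Let $\epsilon_j=c_0/L_{k_j}$. At stage $j$, take $k_j$ large enough for Lemma 12.

For fixed $\epsilon$, the solution of the Dirichlet problem $\mathcal L^*p=-\nu_1$ depends continuously on the drift in $C^1$. Compressions in far shells are arbitrarily small in $C^1$. So if the $k_j$ grow fast enough, (23) and (24) hold for the final system at every $\epsilon_j$, with $j+2$ in place of $j+1$ and $2/j$ in place of $1/j$.

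Take $\theta$ such that $z=z(\theta)$ is unique, nondegenerate and good. The tangent plane at $z$ is $\{dr=0\}$. Let $Q$ be the Hessian of $2U$ along $\partial D_\theta$ at $z$.

The part of the boundary at distance greater than $j\epsilon_j$ from $z$, in the coordinates $(r,y)$, has relative $p$-mass $O(e^{2j-cj^2})$. On the remaining part, $G/G(z)$ is bounded above and below uniformly in large $j$. By Lemma 7 and Theorem 1, the rescaled tangential exit coordinate $w$ has, up to $o(1)$ in total variation, a density proportional to
$$e^{-Q[w]/2}\,G/B .$$

For even $j$, the ratio $G/B$ tends to $1$, and the limit is Gaussian.

For odd $j$, pass to a subsequence along which $\phi$ and $\lambda$ converge and $G/B$ has a weak-$*$ limit $\tilde G$. Then
$$|\tilde G(w)-\varphi'(\phi+c_0\lambda\cdot w)|\le1/10\quad\text{almost everywhere},\qquad\lambda\ne0 .$$
Thus $\log\tilde G$ is bounded and nonconstant. It cannot be a quadratic polynomial, so the limit law is not Gaussian. This proves Theorem 4. ∎

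## 9. Conclusion

For typical attracting domains, the number of exit peaks is bounded and their width is of order $\epsilon$, whatever the dynamics inside. Their Gaussian shape is universal exactly in dimension two.

Three questions remain open. First, the centers $z_i$ depend on $\epsilon$. Under Condition (S) in the plane they converge to the minimizer of the quasipotential, but we have not proved that the difference is $o(\epsilon)$. Second, the exceptional sets of domains depend on $\epsilon$. Theorem 3 gives convergence in measure, and hence almost everywhere convergence along subsequences, but not along the full family. Third, all our arguments use that the drift points inward. For characteristic boundaries, such as the boundary of a basin of attraction, the barrier (4) is not available.
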